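\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
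\newcommand{\Tr}{\on{Tr}}
\newcommand{\Gal}{\on{Gal}}
\newcommand{\Frob}{\on{Frob}}
\newcommand{\Sym}{\on{Sym}}

\begin{document}

\title[Frobenius as a Galois symmetry]{Frobenius as a Galois symmetry:\\
counterexamples to two conjectures of Kontsevich\\ on motivic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich conjectured that the Hecke eigenvalues of local systems on a curve over a finite field
come from an equivariant vector bundle on an algebraic dynamical system over $\BQ$. He also conjectured that
the local systems on any smooth variety are the characters of a commutative algebra in the category of
motivic kernels. We disprove both conjectures as stated. We also give a negative answer
to his question on rational matrix cocycles and hypergeometric sums.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{What are the conjectures?}

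\sssec{}

Let $C$ be a smooth curve over $\BF_q$. Fix a rank and a condition on ramification, and let $\CX_n$ be the
finite set of irreducible $\ell$-adic local systems on $C\otimes\Fb$ of this type that are fixed by $\Frob^n$.
The Langlands correspondence gives an action of $\Gal(\Qb/\BQ)$ on $\CX_n$, which commutes with $\Frob$.

Drinfeld \cite{Dr1} computed $\#\CX_n$ for unramified local systems of rank two on a projective curve, and
the answer has the shape of a Lefschetz formula. In order to explain this, Kontsevich \cite{Ko} proposed
several ways of constructing the sets $\CX_n$ together with both actions. We consider two of them.

\sssec{}

The first proposal is dynamical. According to \cite[Conjecture 1]{Ko}, there are a variety $X$ over $\BQ$, an
endomorphism $F$ of $X$, and compatible bijections
$$\CX_n\simeq X(\Qb)^{F^n}$$
that respect the actions of $\Gal(\Qb/\BQ)\times\BZ/n\BZ$.

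According to \cite[Conjecture 3]{Ko}, for every $x\in C(\BF_q)$ there is moreover an $F$-equivariant vector
bundle on $X$, defined over $\BQ$, whose traces along periodic orbits are the Hecke eigenvalues at $x$.

\sssec{}

For one family of hypergeometric local systems, Kontsevich turned this into an explicit question.
For $x\in\BF_q\setminus\{0,1\}$ and a character $\chi$ of $\BF_{q^n}^\times$, set\footnote{We omit the zeros
and poles of $\rho$. In \cite{Ko} the omitted set is printed as $\{0,1,x\}$.}
\begin{equation} \label{e:H}
H_n(\chi):=\sum_{y\in\BF_{q^n}\setminus\{0,1,1/x\}}\chi(\rho(y)), \qquad \rho(y):=\frac{y(1-xy)}{1-y}.
\end{equation}
Then \cite[Question 2]{Ko} asks for a rational function $R(z)$ with values in $q^{1/2}SL(2,\BC)$ such that, for
every $n$, the multiset of the numbers $H_n(\chi)$, $\chi\neq1$, equals the multiset of the numbers
$$\Tr\bigl(R(z)R(z^q)\cdots R(z^{q^{n-1}})\bigr),\qquad z^{q^n-1}=1,\ z\neq 1.$$

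\sssec{} \label{sss:conj5}

The second proposal uses the category of kernels $\CC_{\BF_q}$. Its objects are schemes of finite type over $\BF_q$.
Morphisms $Z_1\to Z_2$ are elements of the Grothendieck group of schemes over $Z_1\times Z_2$, and they are composed by
convolution. Counting points gives tensor functors $\phi_n(Z)=\BQ^{Z(\BF_{q^n})}$.

Let $Y$ be a smooth projective variety of any dimension, and let $\CX_n$ be the set of $\Frob^n$-fixed
irreducible local systems of a given rank with a given ramification divisor. According to
\cite[Conjecture 5]{Ko}, there is a unital commutative algebra $A$ in $\CC_{\BF_q}$ with
$\Gal(\Qb/\BQ)\times\BZ/n\BZ$-equivariant bijections
$$\CX_n\simeq \on{Hom}_{\BQ\on{-alg}}(\phi_n(A),\Qb).$$
Kontsevich presents this as a higher-dimensional Langlands correspondence.

\ssec{What do we prove?}

\sssec{}

\emph{Conjecture 3 is false} (Theorem \ref{t:main}). It fails in Drinfeld's original setting: an explicit counterexample
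is given by unramified local systems of rank two on the Fermat curve of degree $26$ over $\BF_3$.

For tame local systems of rank two on $\BP^1\setminus\{0,1,\infty\}$, it fails for every $q$ and every $x$.
In this case it remains false if one replaces $\BQ$ by any number field, allows $X$ to be any scheme, allows
bundles of any rank, and replaces the bijections by arbitrary equivariant maps.

\sssec{}

\emph{The answer to Question 2 is negative, for every $q$ and every $x$} (Theorem \ref{t:cocycle}). Here $R$ may have
arbitrary complex coefficients, and no Galois equivariance is assumed.

\sssec{}

\emph{Conjecture 5 is false} (Theorem \ref{t:algebra}). For every $q$, it fails for unramified local systems on a
suitable projective surface. It remains false if one adds images of projectors to $\CC_{\BF_q}$, inverts the Tate motive
and any fixed integer, and uses motives with coefficients in any fixed number field.

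\ssec{Where do the obstructions come from?}

\sssec{}

On certain local systems $\Frob$ acts in the same way as an element $\sigma\in\Gal(\Qb/\BQ)$.
This one phenomenon refutes both conjectures.

\sssec{}

Suppose that $\sigma$ is a Frobenius element at $p=\on{char}\BF_q$. Then the fiber of an equivariant bundle at the
corresponding periodic point carries a $\sigma$-semilinear operator. The $p$-adic slopes of such an operator have
denominators bounded in terms of the rank and the ground field. We construct hypergeometric local systems of this kind whose
Hecke parameters have slopes $\pm1/n$, with $n$ arbitrarily large.

\sssec{}

Suppose instead that $\sigma$ belongs to an inertia group at a prime $\ell$, and that $\Frob$ acts on $\CX_\ell$ without
fixed points. Then the unit of a motivic algebra would be a trace for the action of $\BZ/\ell\BZ$. This is impossible in a wildly
ramified extension of rings of integers.

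\sssec{}

Question 2 needs a different argument. Monsky's trace formula expresses the moments of a rational cocycle through
a $p$-adic \emph{entire} function. We show that the fourth moment of \eqref{e:H} would force this function to have a pole.

\ssec{How does this relate to earlier work?}

\sssec{}

The counting problem behind \cite{Ko} was formulated in general by Deligne \cite{De2}, and solved for
unramified local systems of any rank by Yu \cite{Yu}. Recently Abe and Yu \cite{AY} realized such counts as
numbers of periodic points of a Verschiebung map on a $p$-adic analytic moduli space of connections.
Some predictions of Kontsevich about trace fields were established by Lam \cite{Lam}.
We know of no earlier resolution of Conjecture 3, Conjecture 5 or Question 2.

\sssec{}

The bound on denominators in Proposition \ref{p:bound} is the elementary part of Dieudonn\'e--Manin theory
\cite{Ma}. Its use as an obstruction is a relative of Serre's argument that supersingular elliptic curves
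rule out a Weil cohomology with rational coefficients. Obstructions of this kind for motives over $\BF_p$ were
studied by Milne \cite{Mi}, in response to a question of Kontsevich.

The argument of Sect.~\ref{s:kernels} is an instance of Smith theory, in the form of the Brauer construction for
permutation modules \cite{Br}. It was applied to Hecke algebras by Treumann and Venkatesh \cite{TV}.

\ssec{What remains open?}

\sssec{}

We do not decide Conjecture 1 by itself, that is, without the vector bundle. Also, Theorem \ref{t:main} makes essential use
of the Galois equivariance required there. Kontsevich describes the dynamical conjectures as guesses, which he suspected to be false
as stated.

\sssec{}

The obstruction to Conjecture 5 concerns integrality. It does not exclude a weaker conjecture in which one
may invert an integer depending on $Y$, or first enlarge $\BF_q$.

\ssec{Plan of the paper}

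In Sect.~\ref{s:towers} we define dynamical models and bound the denominators of their slopes.
In Sect.~\ref{s:hyper} we compute the slopes of certain hypergeometric local systems and disprove Conjecture 3.
In Sect.~\ref{s:cocycle} we answer Question 2. In Sect.~\ref{s:kernels} we disprove Conjecture 5.

\ssec{Notation}

\sssec{}

We write $q=p^f$, and $Q:=q^n$ when $n$ is understood. Varieties over finite fields are geometrically connected.
Local systems have coefficients in $\Qb_\ell$, where $\ell\neq p$.

We fix embeddings of $\Qb$ into $\BC$, $\Qb_\ell$ and $\Qb_p$, and we identify the residue field of $\Qb_p$ with $\Fb$.
We let $v$ be the valuation of $\Qb_p$ with $v(q)=1$, and we let $\omega:\Fb^\times\to\Qb^\times$ be the Teichm\"uller character.

\sssec{}

We write $G(\chi)$ for Gauss sums over $\BF_Q$. If $\chi_1,\dots,\chi_d$ and their product are nontrivial, the Jacobi sum is
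$$J(\chi_1,\dots,\chi_d):=\sum_{u_1+\dots+u_d=1}\prod_i\chi_i(u_i)=\frac{\prod_i G(\chi_i)}{G(\prod_i\chi_i)}.$$
Stickelberger's theorem \cite[Proposition 6.13]{Was} says that
\begin{equation} \label{e:stick}
v(G(\omega^{-a}))=\frac{s(a)}{f(p-1)},\qquad 0<a<Q-1,
\end{equation}
where $s(a)$ is the sum of the digits of $a$ in base $p$.

\section{Towers and their dynamical models} \label{s:towers}

This section contains the definitions needed to state the first theorem, and the restriction that every
algebraic dynamical system has to satisfy.

\ssec{Towers}

\sssec{}

A \emph{tower} is a set $\CX$ with an action of $\Gal(\Qb/\BQ)$ and a commuting permutation $\Frob$ with
finite orbits. We denote by $\CX_n$ the set of fixed points of $\Frob^n$.

The simplest example is the tower of \emph{Kummer characters}. It is the union of the character groups of the
$\BF_{q^n}^\times$, which are embedded in one another by composition with norms. Here $\Frob(\chi)=\chi^q$.

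\sssec{}

Let $U$ be a smooth variety over $\BF_q$. The Frobenius endomorphism of $U$ acts by pullback on
isomorphism classes of irreducible local systems on $U\otimes\Fb$. The classes with finite orbit form a tower.

The Galois action is characterized as follows. Suppose that $\CL$ and $\CL'$ are geometrically irreducible local systems on
$U\otimes\BF_Q$ with algebraic Frobenius traces, and that $\sigma$ carries the traces of $\CL$ to those of $\CL'$.
Then $\sigma[\CL]=[\CL']$. Such an $\CL'$ always exists by \cite{Laf,Dr2}; in our examples it will be explicit.

\sssec{}

Let $L\in\CX_n$ have rank two, and let $x\in U(\BF_q)$. A Weil structure on $L$ over $\BF_Q$ is unique up to a scalar.
If $\alpha,\beta$ are the resulting Frobenius eigenvalues at $x$, the number
$$t_{x,n}(L):=\frac{\alpha+\beta}{\sqrt{\alpha\beta}}$$
is therefore well defined up to sign.

When $U$ is a curve, consider a cusp form attached to $L$ with central character of finite order.
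Its Hecke eigenvalue at $x$ is $q^{n/2}t_{x,n}(L)$, up to a root of unity.

\ssec{Dynamical models}

\sssec{}

Let $K\subset\Qb$ be a number field. A \emph{realization} of a tower $\CX$ over $K$, of rank $r$, consists of:
\begin{itemize}
\item a $K$-scheme $X$ with a $K$-endomorphism $F$;
\item a vector bundle $\CE$ of rank $r$ on $X$ with a morphism $g:F^*\CE\to\CE$;
\item a $\Gal(\Qb/K)$-equivariant map $z:\CX\to X(\Qb)$ with $F\circ z=z\circ\Frob$.
\end{itemize}
For a point $y$ of $X$ we write
$$g^{(n)}_y:=g_y\circ g_{Fy}\circ\dots\circ g_{F^{n-1}y}:\CE_{F^ny}\to\CE_y.$$
For $L\in\CX_n$, the map $g^{(n)}_{z(L)}$ is an endomorphism, and we denote its trace by $T_n(L)$.

\sssec{}

Let $\CX$ be a tower of local systems of rank two on a curve $U$, and let $x\in U(\BF_q)$. We call a realization
a \emph{dynamical model at $x$}, of exponent $k\geq1$, if there is an integer $w$ such that
\begin{equation} \label{e:model}
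T_n(L)=\zeta_{L,n}\cdot q^{wn/2}\cdot t_{x,n}(L)^k \qquad\text{for all $n$ and all $L\in\CX_n$},
\end{equation}
where the $\zeta_{L,n}$ are roots of unity.

Conjecture 3 of \cite{Ko} provides a dynamical model with $K=\BQ$, $r=2$ and $k=1$. The freedom in
\eqref{e:model} makes our results independent of how Hecke eigenvalues are normalized. For example, $k=2$ covers the function
$t_{x,n}^2$, which needs no normalization at all. Note that a model of a tower restricts to a model of any subtower.

\ssec{The bound on denominators}

\sssec{}

We say that $L\in\CX$ is \emph{cyclotomic} if the following holds for every $m\geq0$: any $\sigma\in\Gal(\Qb_p/\BQ_p)$
that acts on $\Fb$ by $y\mapsto y^{q^m}$ satisfies $\sigma L=\Frob^mL$.

Such a $\sigma$ raises roots of unity of order prime to $p$ to the power $q^m$. Hence all Kummer characters are cyclotomic.

\begin{prop} \label{p:bound}
Given $q$, $K$ and $r$, there is an integer $B\geq1$ with the following property. For every realization of rank $r$ over $K$
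and every cyclotomic $L\in\CX_n$,
$$\liminf_{j\to\infty}\frac{v(T_{nj}(L))}{nj}\in\frac1B\,\BZ\cup\{+\infty\}.$$
If $K=\BQ$ and $q=p$, one can take $B=r!$.
\end{prop}

\begin{proof}
Let $K_v$ be the closure of $K$ in $\Qb_p$. Choose $e,m\geq1$ such that $v(K_v^\times)\subset\frac1e\BZ$ and the
residue field of $K_v$ is contained in $\BF_{q^m}$. We will show that $B:=e\cdot m\cdot r!$ works.

\medskip

Put $z:=z(L)$. This point is fixed by inertia, so it is defined over the maximal unramified extension of $K_v$. Let $\sigma$ be the
$K_v$-automorphism of that extension which induces $y\mapsto y^{q^m}$. Then $\sigma z=F^mz$, and so $\sigma^nz=z$. Thus
$z\in X(E)$, where $E$ is the fixed field of $\sigma^n$. The extension $E/K_v$ is finite and unramified.

For every $y\in X(E)$, the automorphism $\sigma$ induces a semilinear bijection $\tilde\sigma:\CE_y\to\CE_{\sigma y}$. These bijections
commute with $g$, because $g$ is defined over $K$, and $\tilde\sigma^n$ is the identity. Consider the $\sigma$-semilinear operator
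$$\Phi:=g_z^{(m)}\circ\tilde\sigma:\CE_z\to\CE_z.$$
By induction $\Phi^i=g_z^{(mi)}\circ\tilde\sigma^i$. In particular, $P:=\Phi^n$ is the linear operator $(g_z^{(n)})^m$.

\medskip

Let $\lambda$ be a nonzero eigenvalue of $g_z^{(n)}$, and put $a:=m\,v(\lambda)$. Since $E$ is complete, the sum of the generalized
eigenspaces of $P$ with eigenvalues of valuation $a$ is defined over $E$. Denote it by $W\subset\CE_z$. It is preserved by $\Phi$,
because $\Phi$ commutes with $P$ and $\sigma$ preserves $v$.

Let $\delta\in E$ be the determinant of the matrix of $\Phi|_W$ in some basis. Then
$$\det(P|_W)=\delta\cdot\sigma(\delta)\cdots\sigma^{n-1}(\delta).$$
Taking valuations gives $a\dim W=n\,v(\delta)$. Therefore
$$\frac{v(\lambda)}{n}=\frac{v(\delta)}{m\dim W}\in\frac1B\,\BZ.$$

Finally, $\sum_{j\geq1}T_{nj}(L)T^j=\sum_\lambda\lambda T/(1-\lambda T)$, where $\lambda$ runs over the eigenvalues of $g_z^{(n)}$ with
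multiplicity. Computing the radius of convergence, we find that $\liminf_j v(T_{nj}(L))/j$ is the least of the numbers $v(\lambda)$.
\end{proof}

\begin{rem}
If one prefers to match $F$ with $\Frob^{-1}$, the same proof applies with $\sigma^{-1}$ in place of $\sigma$.
\end{rem}

\section{Hypergeometric local systems} \label{s:hyper}

Here we construct cyclotomic local systems of rank two that violate Proposition \ref{p:bound}.

\ssec{Statement of the result}

\sssec{}

For $x\in\BF_q\setminus\{0,1\}$ and $n\geq 3$, let $C_n$ be the smooth projective plane curve over $\BF_q$ with affine equation
$$x\,u_1^{Q-1}+(1-x)\,u_2^{Q-1}=1.$$
It contains the rational point $(1,1)$. By an \emph{$SL(2)$-local system} we mean a local system of rank two whose determinant is geometrically
trivial. We will prove:

\begin{thm} \label{t:main} \hfill

\smallskip

\noindent{\em(a)} Let $U$ be a smooth curve over $\BF_q$ that admits a nonconstant map to $\BP^1\setminus\{0,1,\infty\}$ over $\Fb$.
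Then the tower of tame irreducible $SL(2)$-local systems on $U$ has no dynamical model at any point of $U(\BF_q)$,
for any number field, rank and exponent.

\smallskip

\noindent{\em(b)} Fix $q$, $x$, $K$, $r$ and $k$. For all sufficiently large $n$, the tower of unramified irreducible $SL(2)$-local
systems on $C_n$ has no dynamical model at $(1,1)$ over $K$ of rank $r$ and exponent $k$.
If $q=p$, $K=\BQ$, $r=2$ and $k=1$, this holds for every $n\geq3$.
\end{thm}

Taking $q=3$, $x=-1$ and $n=3$ in (b) gives:

\begin{cor}
Conjecture 3 of \cite{Ko} is false for local systems of rank two on the curve $u_0^{26}+u_1^{26}+u_2^{26}=0$ over $\BF_3$,
at the point $(1:1:1)$.
\end{cor}

\ssec{The local systems}

\sssec{}

Fix $n\geq3$, and consider the characters $\chi_i:=\omega^{-a_i}$ of $\BF_Q^\times$, where
$$(a_1,a_2,a_3):=(1,\ q-1,\ q^2-q).$$
Since $a_1+a_2+a_3=q^2<Q-1$, the product of any nonempty subset of the $\chi_i$ is nontrivial.

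\sssec{} \label{sss:Katz}

Let $\CL$ be the middle convolution, with parameter $\chi_3$, of the Kummer sheaf $\CL_{\chi_1(y)}\otimes\CL_{\chi_2(y-1)}$.
We use the following properties of $\CL$; see \cite[Theorem 3.3.3 and Corollary 3.3.6]{Ka}.

\begin{itemize}
\item It is a geometrically irreducible tame local system of rank two on $\BP^1\setminus\{0,1,\infty\}$ over $\BF_Q$.

\item Its stalk at $t$ is $H^1_c$ of the $y$-line with coefficients in
$\CL_{\chi_1(y)}\otimes\CL_{\chi_2(y-1)}\otimes\CL_{\chi_3(y-t)}$, extended by zero. So its trace function is
\begin{equation} \label{e:trace}
t\mapsto-\sum_{y\neq0,1,t}\chi_1(y)\chi_2(y-1)\chi_3(y-t),
\end{equation}
with the characters composed with the norm over extensions of $\BF_Q$.

\item The inertia groups at $0$, $1$ and $\infty$ act through the pairs of Kummer characters
$$\{1,\chi_1\chi_3\},\qquad\{1,\chi_2\chi_3\},\qquad\{\chi_3,\chi_1\chi_2\chi_3\}.$$
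\end{itemize}

In each pair the two characters are distinct. Hence each inertia group acts through a cyclic group of order dividing $Q-1$.

\sssec{} \label{sss:cyclotomic}

The substitution $y\mapsto y^q$ in \eqref{e:trace} shows that pullback by Frobenius replaces each $\chi_i$ by $\chi_i^q$.
Conjugating the traces by $\sigma$ replaces each $\chi_i$ by $\sigma\chi_i$. By Chebotarev's theorem, it follows that the class of $\CL$
is cyclotomic. The same holds for the tensor product of $\CL$ with any Kummer sheaves in $t$ and $t-1$.

\ssec{The slopes}

\sssec{}

The exponents $a_i$ were chosen for the sake of the following calculation.

\begin{prop} \label{p:slopes}
For every $x\in\BF_q\setminus\{0,1\}$, the eigenvalues $\alpha,\beta$ of the Frobenius of $\BF_Q$ on the stalk of $\CL$ at $x$ have valuations $0$ and $2$.
\end{prop}

The point is that these valuations do not grow with $n$. The numbers $\alpha$ and $\beta$ are algebraic integers. So it is enough to prove that
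$v(\alpha\beta)=2$ and $v(\alpha+\beta)=0$. Put $(b_1,b_2,b_3):=(0,1,x)$.

\sssec{The determinant}

Expanding the Euler product of the rank one sheaf on the $y$-line gives
$$(1-\alpha T)(1-\beta T)=\sum_{P}\ \prod_{i=1}^3\chi_i\bigl((-1)^{\deg P}P(b_i)\bigr)\,T^{\deg P}.$$
Here $P$ runs over monic polynomials in $\BF_Q[y]$, and $\chi_i(0)=0$.

By Lagrange interpolation, the map $P\mapsto(u_i)=(P(b_i))$ identifies the monic polynomials of degree two with the plane
$\sum_i c_iu_i=1$, where $c_i:=\prod_{j\neq i}(b_i-b_j)^{-1}$. Hence
$$\alpha\beta=\prod_i\chi_i(c_i)^{-1}\cdot J(\chi_1,\chi_2,\chi_3).$$
We have $s(1)=s(q^2)=1$ and $s(q-1)=s(q^2-q)=f(p-1)$. So \eqref{e:stick} gives $v(\alpha\beta)=2$.

\sssec{The trace}

By \eqref{e:trace}, the image of $\alpha+\beta$ in $\Fb$ is
$$-\sum_{y\in\BF_Q\setminus\{0,1,x\}}\Psi(y),\qquad \Psi(y):=\frac{1}{y\,(y-1)^{q-1}(y-x)^{q(q-1)}}.$$
Write $\Psi=\Psi_1+\Psi_2+\Psi_3$, where $\Psi_i$ is the polar part at $b_i$. Since $\sum_{u\in\BF_Q^\times}u^{-d}=0$ for $0<d<Q-1$,
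the sum of $\Psi_i$ over $\BF_Q\setminus\{b_i\}$ is zero. Therefore the image of $\alpha+\beta$ is
$$\sum_j\sum_{i\neq j}\Psi_i(b_j).$$
This is the sum of the constant terms of the Laurent expansions of $\Psi$ at its three poles. We compute them, using that $c^{q-1}=1$ for $c\in\BF_q^\times$.

\begin{itemize}
\item At $0$ we have $\Psi=y^{-1}(y-1)^{1-q}(y^q-x)^{1-q}$. The constant term is the derivative of $(y-1)^{1-q}(y^q-x)^{1-q}$ at $0$, which is $-1$.

\smallskip

\item At $1$, with $u=y-1$, we have $\Psi=u^{1-q}(1+u)^{-1}(u^q+1-x)^{1-q}$. The constant term is the coefficient of $u^{q-1}$
in $(1+u)^{-1}$, which is $1$.

\smallskip

\item At $x$, with $u=y-x$, we have
$$\Psi=u^{-q(q-1)}\cdot\frac{(u+x)^{q-1}(u+x-1)}{(u^q+x)(u^q+x-1)}.$$
Only the terms of the numerator with exponent divisible by $q$ contribute, and their sum is $u^q+x-1$.
So the constant term is the coefficient of $u^{q(q-1)}$ in $(u^q+x)^{-1}$, which is $x^{-1}$.
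\end{itemize}

The total is $x^{-1}\neq0$. This proves Proposition \ref{p:slopes}. \qed

\begin{cor} \label{c:irr}
The pullback of $\CL$ under any nonconstant map from a smooth curve is geometrically irreducible.
\end{cor}

\begin{proof}
Here we assume $q>2$, so that a point $x$ as in Proposition \ref{p:slopes} exists. Pullback replaces the geometric fundamental group by a subgroup of finite index.
So it is enough to show that the identity component of the Zariski closure of the geometric monodromy group is $SL(2)$.

This identity component is semisimple by \cite[Corollaire 1.3.9]{De1}, so it is either $SL(2)$ or trivial. In the second case the
geometric monodromy group is finite. The Frobenius at $x$ normalizes it, so a power of this Frobenius centralizes it, and is a scalar
by Schur's lemma. This contradicts $v(\alpha)\neq v(\beta)$.
\end{proof}

\ssec{Proof of Theorem \ref{t:main}}

\sssec{} \label{sss:contradiction}

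Let $h:U\to\BP^1\setminus\{0,1,\infty\}$ be a nonconstant map of smooth curves over $\BF_q$, and let $x'\in U(\BF_q)$. In particular, $q>2$.
Let $L$ be the class of the pullback of $\CL$, or of a Kummer twist of $\CL$ defined over $\BF_{Q^2}$.

The local system $L$ is irreducible by Corollary \ref{c:irr}. It is cyclotomic by Sect.~\ref{sss:cyclotomic}, since $h$ is defined over $\BF_q$.
Applying Proposition \ref{p:slopes} at $h(x')$, we get
$$v(t_{x',2nj}(L))=v(\alpha^{2j}+\beta^{2j})-j\,v(\alpha\beta)=-2j.$$

Suppose that $L$ belongs to a tower with a dynamical model at $x'$. Then \eqref{e:model} and Proposition \ref{p:bound} give
\begin{equation} \label{e:contradiction}
\frac w2-\frac kn\in\frac1B\,\BZ.
\end{equation}
This is false for $n>2Bk$. If $B=2$ and $k=1$, it is false for every $n\geq3$.

\sssec{Proof of (a)}

A model over $\BF_q$ gives a model over $\BF_{q^d}$: replace $(F,g)$ by $(F^d,g^{(d)})$. So we may assume that the given map
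to $\BP^1\setminus\{0,1,\infty\}$ is defined over $\BF_q$.

The determinant of $\CL$ is tame. So it is geometrically a product of Kummer sheaves in $t$ and $t-1$, attached to characters of $\BF_Q^\times$.
These characters become squares over $\BF_{Q^2}$. Hence a Kummer twist of $\CL$ over $\BF_{Q^2}$ has geometrically trivial determinant.
For every $n\geq3$, its pullback to $U$ belongs to the tower in question. Taking $n$ large contradicts \eqref{e:contradiction}. \qed

\sssec{Proof of (b)}

Consider the map $h:C_n\to\BP^1$ given by $t=x\,u_1^{Q-1}$, so that $1-t=(1-x)\,u_2^{Q-1}$. It sends $(1,1)$ to $x$.
Its ramification index at every point above $0$, $1$ and $\infty$ equals $Q-1$.

By Sect.~\ref{sss:Katz}, the local system $h^*\CL$ therefore extends to all of $C_n$. Its determinant is geometrically trivial, because $t$ and $1-t$
are $(Q-1)$-st powers on $C_n\otimes\Fb$. So its class belongs to the tower in question, and we conclude by Sect.~\ref{sss:contradiction}. \qed

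\ssec{Kontsevich's one-parameter family}

\sssec{}

In \cite[Sect. 1.3]{Ko}, Conjecture 3 is spelled out for local systems that are unipotent at two of the three punctures.
Their Hecke eigenvalues are, up to sign, the sums \eqref{e:H}. The obstruction is already present in this smaller family:

\begin{prop}
Let $q$ be odd and $x=1/2$. The tower of nontrivial Kummer characters has no realization, over any number field and of any rank, with
$T_n(\chi)=\pm H_n(\chi)$ for all $n$ and $\chi$.
\end{prop}

\begin{proof}
Let $\eta$ be the quadratic character of $\BF_Q^\times$. The equation $\rho(y)=t$ reads $xy^2-(1+t)y+t=0$, and for $x=1/2$ its
discriminant is $1+t^2$. Hence, for $\chi=\psi^2\neq1$,
$$H_n(\chi)=\sum_{t\neq0}\psi(t^2)\,\eta(1+t^2)=\psi(-1)J(\psi,\eta)+\psi\eta(-1)J(\psi\eta,\eta).$$

Take $n\geq3$ and $\psi=\omega^{-(p+1)/2}$. All base $p$ digits of $(Q-1)/2$ equal $(p-1)/2$, so adding $(p+1)/2$ to it produces exactly
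one carry. By \eqref{e:stick}, $v(J(\psi,\eta))=1/f$. The product of the two Jacobi sums is $G(\eta)^2=\pm Q$, so the second one has
valuation $n-1/f>1/f$.

The Hasse--Davenport relation now gives $v(H_{nj}(\chi))=j/f$ for all $j$. If a realization existed, Proposition \ref{p:bound} would give
$1/(fn)\in\frac1B\BZ$ for all $n\geq3$, which is impossible.
\end{proof}

\section{Rational cocycles over the power map} \label{s:cocycle}

This section answers Question 2 of \cite{Ko}. That question only compares multisets of complex numbers, so
Proposition \ref{p:bound} does not apply to it.

\ssec{Statement of the result}

\sssec{}

Fix any $q$ and any $x\in\BF_q\setminus\{0,1\}$. For a matrix-valued function $R$, write
$$R^{(n)}(z):=R(z)R(z^q)\cdots R(z^{q^{n-1}}).$$

\begin{thm} \label{t:cocycle}
There is no matrix $R\in\on{Mat}_2(\BC(z))$ with the following properties:

\smallskip

\noindent{\em(i)} $\det R=q$, and $R$ is regular at all roots of unity $z\neq1$ of order prime to $p$;

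\smallskip

\noindent{\em(ii)} for every $n$ there is a bijection between the nontrivial characters $\chi$ of $\BF_Q^\times$ and the $(Q-1)$-st roots
of unity $z\neq1$, under which $\Tr R^{(n)}(z)=\pm H_n(\chi)$.
\end{thm}

\sssec{}

A \emph{Weil number of weight $i$} is an algebraic number all of whose conjugates have absolute value $q^{i/2}$. A \emph{Weil sequence} is a
sequence $n\mapsto\sum_\beta\mu(\beta)\beta^n$, where the sum is finite, the $\beta$ are Weil numbers of integer weights, and $\mu(\beta)\in\BZ$.
The multiplicities $\mu(\beta)$ are determined by the sequence. We call it \emph{even} if only even weights occur.

We will calculate the odd part of $\sum_\chi H_n(\chi)^4$, and show that it has the wrong sign to come from a cocycle.

\ssec{The fourth moment}

\sssec{} \label{sss:real}

For $t\in\BF_Q^\times$, let $\nu_d(t)$ be the number of solutions of $\rho(y_1)\cdots\rho(y_d)=t$ with $y_i\in\BF_Q\setminus\{0,1,1/x\}$.
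The M\"obius transformation $\iota(y):=(1-y)/(1-xy)$ satisfies
$$\rho(\iota(y))=1/\rho(y).$$
Hence $\nu_d(t)=\nu_d(1/t)$. In particular, the algebraic integers $H_n(\chi)$ are totally real. For $\chi\neq1$, Weil's bound shows that all their
conjugates have absolute value at most $2\sqrt Q$.

By orthogonality of characters,
\begin{equation} \label{e:moment}
\sum_{\chi\neq1}H_n(\chi)^4=(Q-1)\,\nu_4(1)-(Q-3)^4,\qquad \nu_4(1)=\sum_{t\in\BF_Q^\times}\nu_2(t)^2.
\end{equation}

\begin{prop} \label{p:moment}
There are Weil numbers $\gamma_1,\dots,\gamma_b$ of weight $3$, with $b\geq1$, such that $\nu_4(1)+\sum_i\gamma_i^n$ is an even Weil sequence in $n$.
\end{prop}

The proof occupies the next three paragraphs.

\sssec{An elliptic surface}

The curves $\rho(y_1)\rho(y_2)=t$ form a pencil $Y_t$ of curves of bidegree $(2,2)$ on $\BP^1\times\BP^1$. The members $Y_0$ and $Y_\infty$ are
cycles of four lines. They meet transversally in eight rational points, and
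$$\#Y_t(\BF_Q)=\nu_2(t)+8 \qquad\text{for } t\in\BF_Q^\times.$$

The map $\rho$ is separable of degree two. For $t\neq0,\infty$, the singular points of $Y_t$ are those where both $y_i$ are critical points of $\rho$.
So, blowing up the eight points, we get an elliptic surface over $\BP^1$ of Euler characteristic $12$, with fibers $Y_t$. The fibers at $0$ and $\infty$ have type $I_4$.

Let $j:V\hookrightarrow\BP^1$ be the locus of smooth fibers, and let $\CH$ be the local system on $V$ with stalks $H^1(Y_t)$. It is pure of weight one.
Since the surface has multiplicative fibers, the geometric monodromy of $\CH$ is Zariski dense in $SL(2)$.

\sssec{The weights}

All components of the singular fibers are rational. So these fibers contribute an even Weil sequence to $\sum_t\nu_2(t)^2$.

For $t\in V(\BF_Q)$ we have $\nu_2(t)=Q-7-\Tr(\Frob_t,\CH)$, and hence
$$\nu_2(t)^2=(Q-7)^2+Q-2(Q-7)\Tr(\Frob_t,\CH)+\Tr(\Frob_t,\Sym^2\CH).$$

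Let $\CG$ be $\CH$ or $\Sym^2\CH$, and take cohomology over $\Fb$. The only nonzero group $H^i_c(V,\CG)$ is the one with $i=1$, and there is an exact sequence
$$0\to\bigoplus_{s\notin V}\CG^{I_s}\to H^1_c(V,\CG)\to H^1(\BP^1,j_*\CG)\to0,$$
where $I_s$ is the inertia group. By \cite[Th\'eor\`eme 3.2.3]{De1}, the last term is pure of weight $2$ for $\CH$, and of weight $3$ for $\Sym^2\CH$.

The first term has even weights. Indeed, $\CH^{I_s}=H^1(Y_s)$ has weight $0$. On $\Sym^2\CH$, the unipotent part of the local monodromy is either
trivial or a single Jordan block. So the invariants have weight $2$ or $0$, by \cite[Th\'eor\`eme 1.8.4]{De1}.

By the trace formula, $\nu_4(1)+\sum_i\gamma_i^n$ is an even Weil sequence, where the $\gamma_i$ are the Frobenius eigenvalues on $H^1(\BP^1,j_*\Sym^2\CH)$.

\sssec{Nonvanishing}

By the Grothendieck--Ogg--Shafarevich formula, the dimension of this space is
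$$b=-6+\sum_{s\notin V}c_s,\qquad c_s:=3-\dim(\Sym^2\CH)^{I_s}+\on{Swan}_s(\Sym^2\CH),$$
where $s$ runs over geometric points. A multiplicative fiber has $c_s=2$.

\medskip

Let $p$ be odd. The critical values of $\rho$ are the roots $c,c^{-1}$ of $t^2+(2-4x)t+1$. They are distinct, because the discriminant is $16x(x-1)$.
So $Y_1$ and $Y_{c^2}$ are distinct singular fibers. The critical points of $\rho$ are nondegenerate, so these fibers are nodal, and thus multiplicative.
Hence $b\geq 8-6=2$.

\medskip

Let $p=2$. Then $\rho$ has a single critical point, with critical value $1$. So the only singular fiber besides $Y_0$ and $Y_\infty$ is $Y_1$, and it has one
singular point. It is the union of two graphs: that of $\iota$, and that of the composite of $\iota$ with the deck involution of $\rho$. So its Euler
characteristic is $3$. The Euler characteristic formula for the surface reads
$$12=4+4+3+\on{Swan}_1(\CH),$$
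whence $\on{Swan}_1(\CH)=1$.

Suppose that $\Sym^2\CH$ were tame at $1$. Then wild inertia would act on $\CH$ by scalars. As tame inertia is procyclic, the image of $I_1$ would be abelian. The
semisimplification of $\CH|_{I_1}$ would then be a sum of two mutually inverse characters, and $\on{Swan}_1(\CH)$ would be even.

So $\Sym^2\CH$ is wild at $1$. A nontrivial element of finite order in $SO(3)$ fixes only a line, and therefore $c_1\geq3$. Hence $b\geq7-6=1$.
This proves Proposition \ref{p:moment}. \qed

\ssec{The trace formula}

\sssec{}

Let $\BZ_q$ be the ring of Witt vectors of $\BF_q$, and $\BQ_q$ its fraction field. Let $h\in\BZ_q[z]$ be divisible by $z$ and nonzero
modulo $p$. Let $W\subset\BG_m$ be the open subscheme over $\BF_q$ where $h$ is invertible. For a square matrix $S$ over $\BQ_q[z,1/h]$, put
$$s_n:=\sum_{y\in W(\BF_Q)}\Tr S^{(n)}(\omega(y)).$$

\begin{lem} \label{l:sign}
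Suppose that $s_n=\sum_\beta\mu(\beta)\beta^n$ is a Weil sequence. Then, for every $\beta$,
$$\sum_{j\geq0}\mu(\beta q^{-j})\leq0.$$
\end{lem}

\begin{proof}
Multiplying $S$ by a power of $q$, we may assume that its entries lie in $\BZ_q[z,1/h]$. Let $A$ be the weak completion of this ring, with the Frobenius
lift $z\mapsto z^q$. The matrix $S$ defines a free overconvergent Frobenius module $(M,\varphi)$ over $A$, and the Teichm\"uller points are the $\omega(y)$. So its $L$-function is
$$L(T)=\exp\Bigl(\sum_n s_n\frac{T^n}{n}\Bigr)=\prod_\beta(1-\beta T)^{-\mu(\beta)}.$$

On a smooth affine curve, Monsky's trace formula (\cite{Mo}, and \cite[Theorem 3.1]{Wan} in arbitrary rank) says that
$$L(T)=\frac{\det(1-T\varphi_0^*)}{\det(1-T\varphi_1^*)}.$$
Here $\varphi_i^*$ is the Dwork operator on $\on{Hom}_A(M\otimes\Omega^i_A,\Omega^1_A)$ attached to the Frobenius module $M\otimes\Omega^i_A$.
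Both determinants are $p$-adic entire functions with constant term $1$.

In our case $\Omega^1_A$ is free on $dz/z$, and the Frobenius lift multiplies this form by $q$. So $M\otimes\Omega^1_A\simeq(M,q\varphi)$, and $\varphi_1^*$ is identified
with $q\varphi_0^*$. Thus
$$L(T)=D(T)/D(qT)$$
for an entire function $D$ with $D(0)=1$.

Let $o(\beta)\geq0$ be the order of vanishing of $D$ at $1/\beta$. Then $\mu(\beta)=o(\beta/q)-o(\beta)$. Since $q^j/\beta$ tends to $0$, we have
$o(\beta q^{-j})=0$ for large $j$. So the sum in the lemma telescopes to $-o(\beta)$.
\end{proof}

\ssec{Proof of Theorem \ref{t:cocycle}}

\sssec{}

Suppose that $R$ exists. Choose an isomorphism $\BC\simeq\Qb_p$ over $\Qb$. The coefficients of $R$ then lie in a finite extension $E$ of $\BQ_q$, of some degree $d$.

Choose $h\in\BZ_q[z]$, nonzero modulo $p$ and divisible by $z(z-1)$, such that $R$ has entries in $E[z,1/h]$. Let $S$ be the matrix $R^{\otimes4}$, regarded as a matrix
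over $\BQ_q[z,1/h]$ by restriction of scalars.

The group $\Gal(\Qb_p/\BQ_q)$ permutes the points $\omega(y)$, $y\in W(\BF_Q)$. Therefore
$$s_n=\sum_\tau\tau(u_n),\qquad u_n:=\sum_{y\in W(\BF_Q)}\bigl(\Tr R^{(n)}(\omega(y))\bigr)^4,$$
where $\tau$ runs over extensions to $\Qb_p$ of the $d$ embeddings of $E$ over $\BQ_q$.

\sssec{}

By (ii), $u_n$ differs from $\sum_{\chi\neq1}H_n(\chi)^4$ by the contributions of the finitely many closed points of $\BG_m\setminus\{1\}$ that lie outside $W$.

Let $y$ be such a point, of degree $n_0$. The matrix $R^{(n_0)}(\omega(y))$ has determinant $q^{n_0}$, and its trace is $\pm H_{n_0}(\chi)$ for some $\chi\neq1$.
By Sect.~\ref{sss:real}, its eigenvalues are Weil numbers of weight $n_0$. So this closed point contributes a Weil sequence in which only the weight $4$ occurs.

\sssec{}

Combining this with \eqref{e:moment} and Proposition \ref{p:moment}, and using that $\sum_{\chi\neq1}H_n(\chi)^4$ is rational, we get
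$$s_n=d\sum_{i=1}^b\bigl(\gamma_i^n-(q\gamma_i)^n\bigr)+(\text{an even Weil sequence}).$$
Thus $\mu(\gamma_1)>0$. For $j\geq1$, the number $\gamma_1q^{-j}$ has odd weight less than $3$, so $\mu(\gamma_1q^{-j})=0$. This contradicts Lemma \ref{l:sign}. \qed

\section{Algebras in the category of kernels} \label{s:kernels}

We now turn to Conjecture 5 of \cite{Ko}. We use only a congruence satisfied by motivic functions, so we can
treat several variants of the category $\CC_{\BF_q}$ at once.

\ssec{Motivic algebras}

\sssec{}

Fix a number field $K\subset\Qb$ and an integer $M\geq1$, and put $\Lambda:=\mathcal O_K[1/M]$. Let $Z$ be a scheme of finite type over $\BF_q$.

Consider the sequences of Frobenius-invariant functions $\kappa_n:Z(\BF_{q^n})\to\Lambda$ with the following property. For each $y\in Z(\BF_q)$, one has
$$\kappa_n(y)=\sum_i\pm\alpha_i^n \qquad\text{for all } n,$$
with finitely many $\alpha_i\in\Qb$ that are integral over $\Lambda$. A \emph{$\Lambda$-motivic function} on $Z$ is a $\Lambda$-linear combination of such sequences.

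The point-counting function of a scheme over $Z$ is $\BZ$-motivic, by the rationality of zeta functions. If $p\mid M$, the definition also covers
negative powers of the Tate motive, and trace functions of virtual motives with coefficients in $K$.

\sssec{}

A \emph{$\Lambda$-motivic algebra} consists of a scheme $Z$ and $\Lambda$-motivic functions $e$, $u$ and $m$ on $Z^2$, $Z$ and $Z^3$, such that for every $n$:
\begin{itemize}
\item the kernel $e_n$ is an idempotent operator on $K^{Z(\BF_{q^n})}$;
\item its image $A_n$ is a commutative $K$-algebra, with unit $u_n$ and multiplication given by the kernel $m_n$.
\end{itemize}
Frobenius acts on $A_n$ by an algebra automorphism, which we denote by $\theta$.

We say that the algebra \emph{parameterizes} a tower $\CX$ if for every $n$ there is a $\Gal(\Qb/K)\times\BZ/n\BZ$-equivariant bijection
$\CX_n\simeq\on{Hom}_{K\on{-alg}}(A_n,\Qb)$.

An algebra as in Sect.~\ref{sss:conj5} gives a $\BZ$-motivic algebra that parameterizes $\CX$, with $e$ the identity.

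\begin{thm} \label{t:algebra} \hfill

\smallskip

\noindent{\em(a)} Let $q$, $K$ and $M$ be arbitrary, and let $\ell\nmid pM$ be a prime that splits completely in $K$. There is a smooth projective surface $Y$
over $\BF_q$ whose tower of unramified irreducible local systems of rank $\ell$ is not parameterized by any $\Lambda$-motivic algebra.

\smallskip

\noindent{\em(b)} Let $q=3$. The tower of local systems of rank one on $\BP^1\setminus\{0,1,\infty\}$ with conductor exactly $[0]+[1]+[\infty]$ is not
parameterized by any $\BZ[1/M]$-motivic algebra with $M$ odd.
\end{thm}

All local systems in these towers will have finite monodromy. In particular, they are motivic, and the towers do not depend on the choice of the coefficient prime.

\ssec{The obstruction}

\sssec{}

Let $\ell\nmid M$ split completely in $K$. Fix a prime $\lambda$ of the ring of algebraic integers above $\ell$, and let $I_\lambda\subset\Gal(\Qb/K)$ be its
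inertia group. Let $\Lambda_\lambda\subset K$ be the corresponding localization of $\Lambda$. It has uniformizer $\ell$ and residue field $\BF_\ell$.

Every $\Lambda$-motivic function satisfies
\begin{equation} \label{e:congruence}
\kappa_\ell(y)\equiv\kappa_1(y)\pmod\lambda\qquad\text{for }y\in Z(\BF_q).
\end{equation}
Indeed, for the generating sequences we have $\kappa_\ell(y)\equiv\kappa_1(y)^\ell\equiv\kappa_1(y)$, and \eqref{e:congruence} is preserved by $\Lambda$-linear combinations.

\begin{prop} \label{p:smith}
Let $\CX$ be a tower with $\CX_1=\emptyset$. Suppose that $\Frob L=\tau L$ for some $L\in\CX_\ell$ and some $\tau\in I_\lambda$. Then $\CX$ is not parameterized by a
$\Lambda$-motivic algebra.
\end{prop}

\begin{proof}
Suppose that it is. The finite-dimensional unital commutative algebra $A_1$ has no $\Qb$-points, so it is zero. Hence $e_1=0$.

\medskip

Consider the permutation module $P:=\Lambda_\lambda^{Z(\BF_{q^\ell})}$ and the operator $\Sigma:=1+\theta+\dots+\theta^{\ell-1}$. The orbits of Frobenius on $Z(\BF_{q^\ell})$ have
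size $1$ or $\ell$. So restriction of functions to $Z(\BF_q)$ gives an isomorphism
$$P^\theta/\Sigma P\simeq\BF_\ell^{Z(\BF_q)}.$$

The operator $e_\ell$ commutes with $\theta$, and we claim that it acts by zero on this quotient. Let $a\in P^\theta$ and $y\in Z(\BF_q)$. In the sum
$$(e_\ell a)(y)=\sum_{y'\in Z(\BF_{q^\ell})}e_\ell(y,y')\,a(y'),$$
each orbit of size $\ell$ contributes a multiple of $\ell$. For the remaining $y'$, \eqref{e:congruence} gives $e_\ell(y,y')\equiv e_1(y,y')=0$. This proves the claim.

\medskip

The unit $u_\ell$ belongs to $P^\theta$ and satisfies $u_\ell=e_\ell u_\ell$. So $u_\ell=\Sigma a$ for some $a\in P$. Replacing $a$ by $e_\ell a$, we may assume that $a\in P\cap A_\ell$.
This intersection is a subring of $A_\ell$ that is finite over $\Lambda_\lambda$. Hence $a$ is integral over $\Lambda_\lambda$.

Let $\xi:A_\ell\to\Qb$ be the character that corresponds to $L$. By equivariance, $\xi\circ\theta=\tau^{\pm1}\circ\xi$, where the sign depends only on conventions.
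Since $\xi(a)$ is integral at $\lambda$ and $\tau$ belongs to the inertia group,
$$1=\xi(u_\ell)=\sum_{i=0}^{\ell-1}\tau^{\pm i}(\xi(a))\equiv\ell\,\xi(a)\equiv0\pmod\lambda.$$
This is a contradiction.
\end{proof}

\ssec{Proof of Theorem \ref{t:algebra}}

\sssec{}

Consider the group
$$\Gamma:=\langle a,b\mid a^{\ell^3}=b^\ell=1,\ bab^{-1}=a^{1+\ell^2}\rangle$$
of order $\ell^4$. The element $a^\ell$ is central.

A character of $\langle a\rangle$ is moved by $b$ if and only if it is faithful. Two faithful characters are conjugate under $\langle b\rangle$ if and only if they agree on $a^\ell$.
By Clifford theory, the irreducible representations of $\Gamma$ of dimension $\ell$ are therefore in bijection with the primitive $\ell^2$-th roots of unity $\zeta$.
The bijection sends a representation to the scalar by which $a^\ell$ acts.

Let $\vartheta$ be the automorphism of $\Gamma$ given by $a\mapsto a^{1+\ell}$, $b\mapsto b$. It acts on these representations by $\zeta\mapsto\zeta^{1+\ell}$. All its orbits have size $\ell$.

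\sssec{Proof of (a)}

We use the following form of the Godeaux--Serre construction, due to Rungtanapirom \cite[Theorem A]{Ru}. Every continuous extension of the absolute Galois group of a field by a finite
group is the arithmetic fundamental group of a smooth projective geometrically connected surface over that field.

Let $Y$ be such a surface over $\BF_q$ for the extension $\Gamma\rtimes_\vartheta\widehat\BZ$. Its tower of unramified irreducible local systems of rank $\ell$ is the set of primitive
$\ell^2$-th roots of unity. The Galois action is the natural one, and $\Frob$ acts by $\zeta\mapsto\zeta^{1+\ell}$ or by the inverse of this map.

Thus $\CX_1=\emptyset$ and $\CX_\ell=\CX$. Since $\ell$ is unramified in $K$, the group $I_\lambda$ surjects onto $(\BZ/\ell^2\BZ)^\times$. So $\Frob$ acts on $\CX$ as an element of $I_\lambda$,
and Proposition \ref{p:smith} applies. \qed

\sssec{Proof of (b)}

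The tower consists of the triples of nontrivial Kummer characters with trivial product, and $\Frob$ acts by cubing. A fixed triple would consist of three copies of the quadratic character, whose product
is nontrivial. So $\CX_1=\emptyset$.

Let $\chi$ be a character of $\BF_9^\times$ of order $4$. Then $(\chi,\chi,\chi^2)\in\CX_2$, and $\Frob$ acts on this triple as the nontrivial automorphism of $\BQ(\sqrt{-1})$. This automorphism
comes from the inertia group at $2$. So Proposition \ref{p:smith} applies with $\ell=2$. \qed

\end{document}
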